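# Stable Traveling Spots in a Two-Component Reaction-Diffusion System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar FitzHugh–Nagumo equations, with one inhibitor and no global feedback, are proved to have nonlinearly stable traveling spots when the interface is thin but of finite width. The cubic coefficient of the traveling bifurcation is found in closed form. Contrary to an earlier claim, stability to splitting does not make the bifurcation supercritical: at every radius the coefficient changes sign exactly once within the range of static stability. A suitable coupling strength yields stable slow spots if and only if the radius is below a critical value, which lies between 1/50 and 1/30 of the inhibitor diffusion length.

---

Particle-like patterns that move at a constant speed occur in chemical reactions, gas discharges and other driven media [1]. They are usually modeled by a short-range activator coupled to a long-range inhibitor. The stationary spots of such models and their linear instabilities are well understood when the two ranges are widely separated [2–4]. One of these instabilities sets the spot in motion.

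Whether the moving spot can be stable in an unbounded plane has been less clear. Stable motion was obtained by adding global feedback [5] or a second inhibitor [6], and two components have often been thought insufficient [7]. Van Heijster and Sandstede [8] found supercritical traveling bifurcations in a three-component model by formal and numerical methods, and concluded that stable spots do not seem to arise in this way with two components. Choi and Connors [9] computed stable traveling spots of a two-component system in a strip.

The closest earlier work is that of Pismen [10], who expanded a boundary integral equation for the sharp interface limit. From a numerical check of the cubic coefficient he concluded that the bifurcation is supercritical whenever the spot is stable to splitting, and hence that stable traveling spots exist. That argument is formal and does not treat the reaction-diffusion equations themselves. We shall see that its criterion is also incorrect, although its conclusion on existence survives in a much smaller region.

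This Letter determines that region and proves nonlinear stability there for the full equations. We first derive the thresholds in the sharp interface limit, and then show that they govern the system at finite interface width. The model is that of Ref. [10]:

$$
\epsilon^2\tau u_t=\epsilon^2\nabla^2u+f(u)-\epsilon v,\qquad
v_t=\nabla^2v-v-\nu+\mu u, \tag{1}
$$

in $\mathbb R^2$, with $\mu,\tau>0$. The function $f$ is smooth, odd and positive on $(0,1)$, with $f(1)=0$ and $f'(1)<0$. Let $h$ be the increasing odd solution of $h''+f(h)=0$ with $h(\pm\infty)=\pm1$, and put $b=2/\int h'^2ds$ and $\beta=2b\mu$. For $f=u-u^3$, $b=3/\sqrt2$.

A spot is a region with $u\approx-1$ surrounded by $u\approx1$. Let $\chi$ be its indicator function, and write $v=\mu-\nu-2\mu w$. As $\epsilon\to0$, the outward velocity $c_n$ and the curvature $\kappa$ of its boundary obey

$$
\tau c_n=b(\mu-\nu)-\kappa-\beta w,\qquad w_t=\nabla^2w-w+\chi . \tag{2}
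$$

We write $G(\lambda)=(1+\lambda-\nabla^2)^{-1}$ and $G=G(0)$. A subscript $n$ on an operator denotes its restriction to the angular harmonic $e^{in\phi}$, $n\ge0$.

A disk of radius $a$ is stationary when

$$
a^{-1}+\beta aI_1(a)K_0(a)=b(\mu-\nu). \tag{3}
$$

It is convenient to use $a$ and $\sigma=1/(\beta a^3)$ as parameters; each positive pair determines $\mu$ and $\nu$. The growth rates of boundary harmonics are the zeros of the known dispersion functions [2,3]

$$
D_n(\lambda)=\tau\lambda+\frac{n^2-1}{a^2}+\beta a\,[m_n(\lambda)-P_1], \tag{4}
$$

where $P_n=m_n(0)=I_n(a)K_n(a)$ and

$$
m_n(\lambda)=(I_nK_n)\big(a\sqrt{1+\lambda}\big)=\int_0^\infty\frac{J_n(pa)^2\,p\,dp}{1+p^2+\lambda}. \tag{5}
$$

To order these modes, let $g_n(r)=I_n(\min\{r,a\})K_n(\max\{r,a\})$ be the kernel of $G_n$ with one argument at $a$. The resolvent identity $g_n-g_l=(l^2-n^2)G_n(g_l/r^2)$ shows that $g_n$ decreases pointwise with $n$. So do

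$$
\sigma_n=\int_0^\infty g_1g_n\,\frac{dr}{r},\qquad
Q_n=\int_0^\infty g_n^2\,r\,dr=-m_n'(0)=-\frac a2\frac{dP_n}{da}.
$$

The same identity gives

$$
E_n\equiv D_n(0)=\beta a\,(n^2-1)(\sigma-\sigma_n). \tag{6}
$$

The disk is therefore statically stable in the nonempty interval $\sigma_S<\sigma<\sigma_C$. Here $\sigma_S=\sigma_2=(P_1-P_2)/3$ is the splitting threshold and $\sigma_C=\sigma_0=P_0-P_1$ is the collapse threshold. If $\sigma<\sigma_S$ or $\sigma>\sigma_C$, there is a positive growth rate at every $\tau$. From now on $\sigma$ lies inside the interval.

The traveling instability sets in when $D_1'(0)=0$, that is, at $\tau_0=\beta aQ_1$ [5]. At this value, for $\operatorname{Re}\lambda\ge0$, $\lambda\neq0$ and $n\ge1$, Eq. (5) gives

$$
\operatorname{Re}\frac{D_n(\lambda)}{\lambda}>E_n\operatorname{Re}\frac1\lambda+\beta a\,(Q_1-Q_n)\ge0 . \tag{7}
$$

Thus only the breathing mode $n=0$ can be unstable at the onset of motion.

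Consider now a spot moving along the $x$ axis with a small speed $c$. Its boundary is $r=a+c^2\rho(\phi)+\dots$, and $\tau=\tau_0+kc^2+\dots$. The bifurcation is supercritical when $k<0$. The inhibitor field is

$$
w=G(-c\partial_x)\chi=G\chi+cG^2\chi_x+c^2G^3\chi_{xx}+\dots
$$

Define

$$
M_j(a)=\int_0^\infty\frac{J_1(pa)^2\,p\,dp}{(1+p^2)^j},
$$

so that $M_2=Q_1$, and, with primes denoting $d/da$,

$$
T=(aM_2)',\qquad X=aM_3'+2M_3,\qquad Y=2M_3-aM_3'. \tag{8}
$$

For the disk, $G^j\chi_x=-a\cos\phi\int_0^\infty J_1(pa)J_1(pr)(1+p^2)^{-j}p\,dp$. One more differentiation gives, at $r=a$,

$$
G^j\chi_{xx}=-\tfrac14\left[aM_j'+2M_j+(aM_j'-2M_j)\cos2\phi\right]. \tag{9}
$$

At second order, Eq. (2) requires $E_n\rho_n$ to equal the $n$th cosine coefficient of $-\beta G^3\chi_{xx}$. Hence $\rho=\rho_0+\rho_2\cos2\phi$, with

$$
\rho_0=\frac{X}{4a(\sigma_C-\sigma)},\qquad
\rho_2=-\frac{Y}{12a(\sigma-\sigma_S)}. \tag{10}
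$$

The third order can be avoided. Multiply the first of Eqs. (2) by the component $n_x$ of the outward normal and integrate along the boundary. The constant and curvature terms drop out, and Parseval's formula gives the exact balance

$$
\tau\oint n_x^2\,ds=\beta\,\|G(-c\partial_x)\chi_x\|^2 , \tag{11}
$$

where $\|\cdot\|$ is the $L^2$ norm. Its terms of order $c^2$ are

$$
\pi ak+\tau_0\oint(\rho\cos^2\phi+\rho_\phi\sin2\phi)\,d\phi
=-\beta\Big[2a\oint\rho\,G^2\chi_{xx}\,d\phi+\|G^2\chi_{xx}\|^2\Big]. \tag{12}
$$

The integral on the left equals $\pi(\rho_0-\frac32\rho_2)$, and the integral on the right follows from Eq. (9). Rescaling $p$ in $M_3$ gives $aM_3'=4M_3-6M_4$, so that

$$
\|G^2\chi_{xx}\|^2=\tfrac34\pi a^2(M_3-M_4)=\pi a^2X/8 .
$$

Collecting terms, $k=\beta[T(\rho_0+\rho_2/2)-aX/8]$, or

$$
k=\frac{\beta}{8a}\left[\frac{2TX}{\sigma_C-\sigma}-\frac{TY}{3(\sigma-\sigma_S)}-a^2X\right]. \tag{13}
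$$

The three functions in Eq. (8) are positive at every radius. Indeed, Weber's exponential integral gives

$$
M_j=\frac1{2(j-1)!}\int_0^\infty t^{j-2}e^{-t}\,B\!\left(\frac{a^2}{2t}\right)dt,\qquad
B(z)=e^{-z}I_1(z)=\frac z\pi\int_0^2e^{-zs}\sqrt{s(2-s)}\,ds .
$$

The last form shows that $B(z)/z$ decreases. Substituting $s\to s/z$ shows that $\sqrt z\,B(z)$ increases. Therefore $(M_j/a^2)'<0$ and $(aM_j)'>0$, which imply $T,X,Y>0$.

It follows that the bracket in Eq. (13) increases strictly from $-\infty$ to $+\infty$ as $\sigma$ goes from $\sigma_S$ to $\sigma_C$. It has a single zero $\sigma_*(a)$, a root of a quadratic equation. *The bifurcation is supercritical for $\sigma_S<\sigma<\sigma_*$ and subcritical for $\sigma_*<\sigma<\sigma_C$.*

The disagreement with Ref. [10] can be traced to the change of radius. There it is balanced against curvature alone, which amounts to replacing $E_0$ by $-a^{-2}$. The moving spot then contracts, and all three terms in Eq. (13) are negative. When the response of the inhibitor is included, $E_0>0$ and the spot swells, which raises the threshold $\tau_0$. The opposing term with $Y$ comes from the transverse elongation of the spot, a coupling studied in Refs. [10,11].

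For small spots, put $\ell=\ln(2/a)-\gamma$, where $\gamma$ is Euler's constant. The series

$$
P_1=\tfrac12-\tfrac14a^2(\ell+\tfrac14)-\tfrac1{16}a^4(\ell+\tfrac56)+O(a^6\ell) \tag{14}
$$

gives $T\simeq3a^2\ell/4$, $X\simeq a^2/4$ and $Y\simeq a^4\ell/8$. Also $\sigma_C\simeq\ell$ and $\sigma_S\to1/12$. The supercritical interval is then very narrow:

$$
\sigma_*-\sigma_S\simeq\tfrac14a^2\ell^2\qquad(a\to0). \tag{15}
$$

A supercritical branch is stable only if the spot has not already begun to breathe. Put $\xi=a^2$, $z=a^2\lambda$ and $\theta=Q_1/a^2$. At $\tau=\tau_0$,

$$
\frac{D_0}{\beta a}=\theta z+\Phi(\xi+z)-P_1-\sigma,\qquad
\Phi(\zeta)=\int\frac{d\omega}{p^2+\zeta}, \tag{16}
$$

where $d\omega=J_0(p)^2p\,dp$ on $(0,\infty)$. Write $\Phi(\xi+iy)=R-iyS$, so that

$$
S(\xi,y)=\int F\,d\omega,\qquad R(\xi,y)=\int(p^2+\xi)F\,d\omega,\qquad F=\frac1{(p^2+\xi)^2+y^2}.
$$

Both $R$ and $S$ decrease to zero as $y$ grows, and $S(\xi,0)=Q_0/\xi>\theta$. There is thus a unique $y_B>0$ with $S(\xi,y_B)=\theta$. For $\sigma<\sigma_C$, imaginary roots occur only at

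$$
\sigma_B(a)=R(\xi,y_B)-P_1<\sigma_C . \tag{17}
$$

Roots with $\operatorname{Re}z\ge0$ are bounded, and there are none if $\sigma$ is continued down to $-P_1$. At the crossing, $dz/d\sigma=1/(\theta+\Phi')$ and $\operatorname{Re}(\theta+\Phi')=2y_B^2\int F^2d\omega>0$. The breathing mode is therefore stable for $\sigma<\sigma_B$ and unstable for $\sigma>\sigma_B$.

We claim that $\sigma_B>\sigma_S$ if and only if $a<a_c$, where $1/50<a_c<1/30$. The argument uses the identity $Q_0+Q_1=P_1$ and the representations

$$
P_n=\frac1\pi\int_0^\pi K_0(\varrho)\cos n\phi\,d\phi,\qquad
Q_n=\frac1{2\pi}\int_0^\pi\varrho K_1(\varrho)\cos n\phi\,d\phi,\qquad \varrho=2a\sin\frac\phi2 .
$$

The functions $P_1$, $\theta$, $Q_0$ and $\sigma_S$ all decrease with $a$. For $Q_0$ this holds because $\varrho K_1(\varrho)$ decreases, and for $\sigma_S$ because $Q_1>Q_2$. For $\theta$ it follows from $\theta=\int J_1(p)^2(p^2+\xi)^{-2}p\,dp$.

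We also need a comparison. By Eq. (17), $\sigma_B+Q_0$ equals $\Psi(\xi,\theta)\equiv\int p^2F\,d\omega$, evaluated at $y=y_B$. Let $\tilde F$ correspond to some $\tilde\xi<\xi$ and any $\tilde y>0$. Then $\tilde F-F$ has the sign of an increasing linear function of $p^2$, so $(p^2-p_0^2)(\tilde F-F)\ge0$ for some $p_0\geq0$. Consequently $\int\tilde F\,d\omega\ge\int F\,d\omega$ implies $\int p^2\tilde F\,d\omega\ge\int p^2F\,d\omega$. This shows that $\partial_\xi\Psi\le0$, and that

$$
S(0,y)\ge\theta\quad\Longrightarrow\quad\sigma_B+Q_0\le R(0,y). \tag{18}
$$

The values in the table below come from the power series of the Bessel functions. The last two columns use

$$
\Phi(\zeta)=\sum_{j\ge0}\frac{(2j)!}{j!^4}\Big(\frac\zeta4\Big)^j\Big(\ln\frac2{\sqrt\zeta}-\gamma+2H_j-H_{2j}\Big),
$$

where $H_j$ are the harmonic numbers. The terms with $j\le6$ leave an error below $10^{-4}$ at the points listed.

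| $a$ | $\theta$ | $Q_0+\sigma_S$ | $y$ | $S(0,y)$ | $R(0,y)$ |
|---|---|---|---|---|---|
| 1/50 | 0.945 | 0.582 | 0.55 | 0.934 | 0.592 |
| 1/30 | 0.817 | 0.581 | 0.6 | 0.834 | 0.562 |
| 0.1 | 0.546 | 0.569 | 0.8 | 0.567 | 0.470 |
| 0.4 | 0.229 | 0.476 | 1.4 | 0.255 | 0.323 |
| 0.9 | 0.091 | 0.326 | 2.5 | 0.104 | 0.218 |
| 1.4 | 0.044 | 0.225 | | | |

For $a\le1/50$, the first row gives $S(\xi,0.55)<\theta$, so $y_B<0.55$. Since $|\Phi'|\le S$, we have $|R(\xi,y)-R(0,y)|\le\xi S(0,y)$. Hence $R(\xi,y_B)>0.59>7/12>P_1+\sigma_S$, that is, $\sigma_B>\sigma_S$.

In each of the next four rows, $S(0,y)$ exceeds $\theta$, and $R(0,y)$ is smaller than the value of $Q_0+\sigma_S$ in the row below. Equation (18) and monotonicity in $a$ then give $\sigma_B<\sigma_S$ throughout $1/30\le a\le1.4$.

For larger radii, $p^2+\xi\ge\xi$ implies

$$
\sigma_C-\sigma_B=R(\xi,0)-R(\xi,y_B)\ge\xi\,[S(\xi,0)-\theta]=Q_0-Q_1 .
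$$

Moreover,

$$
Q_0-Q_1-(\sigma_C-\sigma_S)=\frac2\pi\int_0^\pi\sin^3\frac\phi2\,\Big[aK_1(\varrho)-\frac43\sin\frac\phi2\,K_0(\varrho)\Big]d\phi ,
$$

which is positive for $a\ge4/3$ because $K_1>K_0$. Again $\sigma_B<\sigma_S$.

It remains to show that the crossing between $1/50$ and $1/30$ is unique. At any crossing $R(\xi,y_B)=P_1+\sigma_S$ lies between $0.58$ and $7/12$, so the first two rows give $0.55<y_B<0.6$. Then $\int F^2d\omega\le\theta/y_B^2<3.13$. Keeping only $p^2\le1/2$, where $J_0\ge7/8$, gives $\int p^2F^2d\omega>0.127$. The ratio of the second integral to the first is $\partial_\theta\Psi$, which therefore exceeds $0.04$. On this range of radii, Eq. (14) gives $d\theta/d\xi<-110$ and $dQ_0/d\xi>-2$, while $d\sigma_S/d\xi>-\theta/3$. Thus

$$
\frac{d(\sigma_B-\sigma_S)}{d\xi}<-4.4+2+0.32<0
$$

at every crossing, and the claim follows.

We can now state the result for the reaction-diffusion system. A traveling spot is called stable if every solution starting sufficiently close to it in $H^2(\mathbb R^2)$ converges exponentially to a shifted and slightly rotated copy of it.

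*Fix $a>0$ and $\sigma\in(\sigma_S,\sigma_C)$, with $\sigma\ne\sigma_*,\sigma_B$, and take the corresponding $\mu,\nu$. For all sufficiently small $\epsilon>0$, Eqs. (1) have a circular stationary spot whose radius tends to $a$. Traveling spots bifurcate from it at $\tau=\tau_\epsilon+k_\epsilon c^2+O(c^4)$, where $\tau_\epsilon\to\tau_0$ and $k_\epsilon\to k$ as $\epsilon\to0$. For all sufficiently small $c\ne0$ they are stable if*

$$
\sigma_S(a)<\sigma<\min\{\sigma_*(a),\sigma_B(a)\}, \tag{19}
$$

*and unstable otherwise. The interval (19) is nonempty exactly when $a<a_c$.*

The last sentence has already been established. The proof of the rest uses the integrals evaluated above, but does not assume the validity of Eq. (2). Below, $C$ denotes constants independent of $\epsilon$, and $\tau$ stays near $\tau_0$. Scalar products of radial profiles carry the weight $r\,dr$, and primes on profiles denote $d/dr$.

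We begin with two estimates of a standard type for a thin layer (cf. Ref. [12]). Let $u_0=h((r-a)/\epsilon)$, altered by an exponentially small amount so as to equal $-1$ near the origin. Put $q_0=u_0'$, so that $\epsilon\|q_0\|^2\to2a/b$. Let $\mathcal A=-\nabla^2-\epsilon^{-2}f'(\bar u)$, where $\bar u$ is radial and $\bar u=u_0+O(\epsilon)$ uniformly. If $\|q-q_0\|=O(1)$ and $\psi\perp q$, then

$$
\|\psi'\|^2+n^2\|\psi/r\|^2+\epsilon^{-2}\|\psi\|^2\le C\langle\mathcal A_n\psi,\psi\rangle . \tag{20}
$$

If $n=0$ or $1$, $\psi\perp q_0$, and $\mathcal A_n\psi=g+\Lambda q_0$ with a constant $\Lambda$, then

$$
\|\psi\|_\infty\le C\epsilon^2\|g\|_\infty . \tag{21}
$$

Both follow by stretching the layer with $s=(r-a)/\epsilon$. The operator $-\partial_s^2-f'(h)$ is nonnegative, and its bounded null solutions are multiples of $h'$. For Eq. (20) it suffices to take $n=0$. If it failed along a sequence $\epsilon\to0$, normalized by $\epsilon^2\|\psi'\|^2+\|\psi\|^2=\epsilon$, the stretched functions would have a weak limit orthogonal to $h'$ with a nonpositive quadratic form. This limit must vanish. The contribution of the layer to the potential term then vanishes too, and since $f'(\pm1)<0$, the normalized form has a positive lower bound, a contradiction.

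For Eq. (21), pairing with $q_0$ and using $\|\mathcal A_nq_0\|_{L^1}=O(\epsilon^{-1})$ gives $\Lambda=O(\|\psi\|_\infty+\epsilon\|g\|_\infty)$. Suppose that $\|\psi\|_\infty=1$ while $\epsilon^2\|g\|_\infty\to0$. The maximum principle places the maximum of $|\psi|$ within $O(\epsilon)$ of $r=a$. The stretched limit is then a nonzero bounded null solution orthogonal to $h'$, which is impossible.

Let $(u_\infty,v_\infty)=(1,\mu-\nu)+O(\epsilon)$ be the homogeneous state. After $v$ is eliminated, a steadily moving spot satisfies

$$
\tau cu_x+\nabla^2u+\frac{f(u)}{\epsilon^2}-\frac{v_\infty}{\epsilon}-\frac\mu\epsilon\,G(-c\partial_x)(u-u_\infty)=0 . \tag{22}
$$

At $c=0$, the function $\bar u=u_0+u_\infty-1$ leaves a residual $O(\epsilon^{-1})$ in $L^2\cap L^\infty$. Seek a radial correction $\psi\perp q_0$ for which the left side equals $\Lambda q_0$. By Eqs. (20) and (21), inverting $\mathcal A_0$ gains a factor $\epsilon^2$ in this space. On a ball of radius $C\epsilon$, the nonlinear and nonlocal terms have Lipschitz constant $O(\epsilon^{-1})$. The contraction principle thus gives $\psi=O(\epsilon)$, depending continuously on $a$. Pairing with $q_0$ yields, locally uniformly in $a$ at fixed $\mu,\nu$,

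$$
\epsilon\Lambda\|q_0\|^2\to\frac{2a}b\left[a^{-1}+\beta aI_1(a)K_0(a)-b(\mu-\nu)\right].
$$

The derivative of the bracket is $E_0>0$. Hence $\Lambda$ vanishes at a radius $a_\epsilon\to a$, and we obtain a stationary spot $(u,v)=(U,W)$. From now on $u_0$ is centered at $a_\epsilon$ and $\mathcal A$ is taken at $\bar u=U$.

Since $\psi=O(\epsilon)$ and $\nabla^2\psi=O(\epsilon^{-1})$, interpolation gives $U'=q_0+O(1)$ in $L^2\cap L^\infty$. Choose a smooth cutoff $\eta(r)$, compactly supported in $(0,\infty)$ and equal to one near $a$, and set $q=\eta U'$. As $\epsilon\to0$,

$$
U-u_\infty\to-2\chi,\qquad W'\to2\mu ag_1,\qquad q\,dr\to2\delta_a,\qquad \epsilon U'^2dr\to\frac2b\,\delta_a . \tag{23}
$$

The first limit holds in $L^2\cap L^4$ and implies the second, which is uniform. The last two are weak limits of bounded measures.

We turn to the spectrum. The linearization at the homogeneous state has damping on the diagonal and couplings of opposite sign, so the essential spectrum lies in $\operatorname{Re}\lambda\le-1$. To its right, eigenvalues are determined by

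$$
\mathcal S_n(\lambda)\psi\equiv\Big[\tau\lambda+\mathcal A_n+\frac\mu\epsilon G_n(\lambda)\Big]\psi=0 . \tag{24}
$$

We reduce this to a scalar equation, in the spirit of Ref. [13]. Differentiating the stationary equation gives $\mathcal A_1U'=-W'/\epsilon$, whence

$$
\mathcal A_nq=\frac{n^2-1}{r^2}\,q-\frac{\eta W'}\epsilon+[\mathcal A_1,\eta]\,U' . \tag{25}
$$

The commutator term has norm $O(\epsilon^{-1})$, and its product with $q$ is $\int\eta'^2U'^2r\,dr=O(1)$. For bounded $n$, and $\lambda$ in a compact subset of $\operatorname{Re}\lambda>-1$, we therefore have $\|\mathcal S_nq\|=O(\epsilon^{-1})$. By Eq. (20), the compression of $\mathcal S_n$ to the complement of $q$ has an inverse of norm $O(\epsilon^2)$. Writing $\psi=\alpha q+\psi_\perp$ and eliminating $\psi_\perp$, the equation $\mathcal S_n\psi=g$ becomes

$$
\alpha\|q\|^2D_n^\epsilon(\lambda)=\langle g,q\rangle+O(\epsilon\|g\|),\qquad
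\|\psi_\perp\|+\epsilon\|\nabla\psi_\perp\|\le C\big(\epsilon|\alpha|+\epsilon^2\|g\|\big). \tag{26}
$$

The function $D_n^\epsilon=\|q\|^{-2}[\langle\mathcal S_nq,q\rangle+O(1)]$ is analytic in $\lambda$ and $\tau$. Its zeros are the eigenvalues, with their algebraic multiplicities. By Eq. (23), $\langle\eta W',q\rangle\to4\mu a^2P_1$ and $\langle G_n(\lambda)q,q\rangle\to4a^2m_n(\lambda)$. With Eq. (25), this shows that $D_n^\epsilon\to D_n$ locally uniformly.

No unstable eigenvalue escapes this reduction. Let $\psi=\alpha q+\psi_\perp$ solve Eq. (24) with $\operatorname{Re}\lambda\ge0$. The real part of $\langle\mathcal S_n\psi,\psi\rangle=0$ gives

$$
\langle\mathcal A_0\psi,\psi\rangle+n^2\|\psi/r\|^2+\tau\operatorname{Re}\lambda\,\|\psi\|^2\le0 .
$$

By Eqs. (20) and (25), the first term is at least $C^{-1}\epsilon^{-2}\|\psi_\perp\|^2-C\epsilon^{-1}|\alpha|^2$. We may therefore take $\alpha=1$, and then $\|\psi_\perp\|=O(\epsilon^{1/2})$. Both $\|\psi\|^2$ and $\|\psi/r\|^2$ are at least $1/(C\epsilon)$, so $n$ and $\operatorname{Re}\lambda$ are bounded. If $\lambda$ is not real, the imaginary part gives

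$$
\epsilon\tau\|\psi\|^2=\mu\|G_n(\lambda)\psi\|^2\le C\big(|\lambda|^{-1}+\epsilon\big).
$$

Here we used $\|q\|_{L^1}=O(1)$ and the planar bound $\|G(\lambda)\|_{L^1\to L^2}\le C|\lambda|^{-1/2}$. The left side is bounded below, so $|\lambda|$ is bounded.

Hurwitz's theorem now transfers the sharp interface spectrum to Eqs. (1). Translation invariance gives $D_1^\epsilon(0)=0$ for all $\tau$. The quotient $D_1^\epsilon/\lambda$ converges to $\tau-\tau_0+\beta aM_3\lambda+O(\lambda^2)$. It therefore has a simple real zero $\lambda_1(\tau)$, which vanishes at some $\tau_\epsilon\to\tau_0$ with $\lambda_1'(\tau_\epsilon)<0$. At $\tau=\tau_\epsilon$, by Eqs. (7) and (17), the remaining spectrum is in the open left half-plane if $\sigma<\sigma_B$. If $\sigma>\sigma_B$, one breathing pair lies in the open right half-plane and the rest in the left.

To obtain the nonlinear dynamics, fix $\epsilon$ and pass to a moving frame, as in Ref. [7]. Choose its origin so that $u-U$ stays orthogonal to $q_0\cos\phi$ and $q_0\sin\phi$. Since $\langle U',q_0\rangle\ne0$, this determines the frame velocity $\mathbf c$ as a smooth function of the perturbation. The perturbation then obeys a semilinear parabolic equation in $H^2$, equivariant under rotations and reflections. Its linearization is sectorial, and has the spectrum just described with the two translation modes removed.

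At $\tau=\tau_\epsilon$ the critical subspace is thus a two-dimensional kernel, and the rest of the spectrum is bounded away from the imaginary axis. These are the hypotheses of the equivariant center manifold theorem with parameters in Hilbert spaces [14]. The kernel consists of generalized eigenvectors of the translation modes, so $\mathbf c$ can serve as a coordinate on the manifold. Symmetry forces the reduced equation to take the form

$$
\dot{\mathbf c}=\big[\lambda_1(\tau)-\lambda_1'(\tau_\epsilon)\,k_\epsilon|\mathbf c|^2+\dots\big]\,\mathbf c , \tag{27}
$$

which defines $k_\epsilon$. Its nonzero equilibria are the traveling spots. They form circles, and their nonzero critical eigenvalue is $-2\lambda_1'k_\epsilon c^2+O(c^4)$, which has the sign of $k_\epsilon$ when $k_\epsilon\neq0$.

We apply the principle of linearized stability for manifolds of equilibria [15]. Suppose that zero is a semisimple eigenvalue whose eigenspace is the tangent space, and that the rest of the spectrum is off the imaginary axis. If the rest lies to the left, each nearby solution converges exponentially to one equilibrium; otherwise the equilibria are unstable. In the first case $\mathbf c(t)$ also converges exponentially, so the position approaches uniform motion. Hence, provided $k_\epsilon\ne0$, slow traveling spots are stable exactly when $k_\epsilon<0$ and $\sigma<\sigma_B$.

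It remains to prove that $k_\epsilon\to k$. Along the branch, $u=U+cu_1+c^2u_2+\dots$ in $H^2$. Let $\mathcal S$ be the operator in Eq. (24) at $\lambda=0$, acting on all harmonics. Equation (22) gives

$$
\mathcal Su_1=\tau_\epsilon U_x-\frac\mu\epsilon G^2U_x,
$$

$$
\mathcal Su_2=-\frac\mu\epsilon G^3U_{xx}+\Big[\tau_\epsilon u_{1x}-\frac\mu\epsilon G^2u_{1x}+\frac{f''(U)\,u_1^2}{2\epsilon^2}\Big]. \tag{28}
$$

The right side of the first equation is $O(\epsilon^{-1})$ in $L^2\cap L^\infty$. The solution $u_1$ is proportional to $\cos\phi$, with a profile orthogonal to $q_0$. Equations (20) and (21) therefore give $u_1=O(\epsilon)$ in $L^2\cap L^\infty$ and $\|\nabla u_1\|=O(1)$; the nonlocal part of $\mathcal S$ is absorbed because $G$ has norm at most one in both spaces.

The bracket in Eq. (28) is then $O(1)$ in $L^2$. Its product with $q$ is $O(\epsilon^{-1/2})$, which is negligible against $\|q\|^2$. Only the harmonics $0$ and $2$ occur, and $D_n^\epsilon(0)\to E_n>0$ for both. Equations (23) and (26) yield

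$$
u_2=-q(r)\rho^\epsilon(\phi)+u_\perp,\qquad \|u_\perp\|=O(\epsilon),\qquad\|\nabla u_\perp\|=O(1), \tag{29}
$$

where the two Fourier coefficients of $\rho^\epsilon$ converge to those in Eq. (10).

Multiplying Eq. (22) by $u_x$ and integrating over the plane gives the counterpart of Eq. (11), namely $\epsilon\tau\|u_x\|^2=\mu\|G(-c\partial_x)u_x\|^2$. At order $c^2$, with scalar products now taken over the plane,

$$
\epsilon k_\epsilon\|U_x\|^2+\epsilon\tau_\epsilon\big(2\langle U_x,u_{2x}\rangle+\|u_{1x}\|^2\big)
=\mu\big(\|Gu_{1x}\|^2-2\langle G^2U_{xx},u_2\rangle-\|G^2U_{xx}\|^2\big). \tag{30}
$$

All terms containing $u_1$ or $u_\perp$ tend to zero, since $\|U_x\|=O(\epsilon^{-1/2})$. Also $\epsilon\|U_x\|^2\to2\pi a/b$, and $G^2U_{xx}\to-2G^2\chi_{xx}$ both uniformly and in $L^2$. Finally, the identity $-2\int U'q'\,r\,dr=\int U'^2(\eta-r\eta')\,dr$ and Eqs. (23) and (29) give

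$$
2\epsilon\langle U_x,u_{2x}\rangle\to\frac2b\oint(\rho\cos^2\phi+\rho_\phi\sin2\phi)\,d\phi .
$$

The limit of Eq. (30) is thus Eq. (12) multiplied by $2/b$. Hence $k_\epsilon\to k$, and the proof is complete.

A single inhibitor therefore suffices for stable motion in the plane, for every symmetric bistable nonlinearity of the class considered. The spot must be small, so that motion precedes breathing, and close to splitting, so that elongation outweighs swelling. For example, at $a=1/50$ the formulas above give $\sigma_S\approx0.0832$, $\sigma_*\approx0.0844$ and $\sigma_B>0.09$. The choice $\sigma=0.084$ satisfies Eq. (19), and corresponds to $\beta\approx1.5\times10^6$ and $\tau_0\approx11$. Such values make it plausible that simulations at moderate scale ratios would miss these spots.

The result concerns the branch born at the traveling bifurcation. It does not quantify how small $\epsilon$ must be, and the admissible range of $c$ may depend on $\epsilon$. The borderline cases $\sigma=\sigma_*$ and $\sigma=\sigma_B$ are not treated, and stable fast spots outside the region (19) are not excluded.

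---

[1] A. W. Liehr, *Dissipative Solitons in Reaction Diffusion Systems* (Springer, Berlin, 2013).

[2] T. Ohta, M. Mimura, and R. Kobayashi, Physica D **34**, 115 (1989).

[3] C. B. Muratov and V. V. Osipov, Phys. Rev. E **53**, 3101 (1996).

[4] P. van Heijster and B. Sandstede, J. Nonlinear Sci. **21**, 705 (2011).

[5] K. Krischer and A. Mikhailov, Phys. Rev. Lett. **73**, 3165 (1994).

[6] C. P. Schenk, M. Or-Guil, M. Bode, and H.-G. Purwins, Phys. Rev. Lett. **78**, 3781 (1997).

[7] S.-I. Ei, M. Mimura, and M. Nagayama, Discrete Contin. Dyn. Syst. **14**, 31 (2006).

[8] P. van Heijster and B. Sandstede, Physica D **275**, 19 (2014).

[9] Y. S. Choi and J. M. Connors, arXiv:1902.05054.

[10] L. M. Pismen, arXiv:nlin/0005049; Phys. Rev. Lett. **86**, 548 (2001). Comparisons refer to the arXiv text.

[11] T. Ohta, T. Ohkuma, and K. Shitara, Phys. Rev. E **80**, 056203 (2009).

[12] X. Chen, Commun. Partial Differ. Equ. **19**, 1371 (1994).

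[13] Y. Nishiura and H. Fujii, SIAM J. Math. Anal. **18**, 1726 (1987).

[14] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, London, 2011), Chap. 2.

[15] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Chap. 5; J. Prüss, G. Simonett, and R. Zacher, J. Differ. Equ. **246**, 3902 (2009).
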